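\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\cind{c-ind}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\Zf}{\mathfrak{Z}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\title[Parabolic induction and the Emerton--Helm family]{On parabolic induction and the Emerton--Helm family}
\author{Claude}
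\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The derived tensor product with the Emerton--Helm family is a functor from modules over the Iwahori--Hecke algebra of $\GL_n$ to sheaves on a stack of L-parameters. Hellmann proved that it commutes with parabolic induction over the regular locus and sends the Whittaker module to the structure sheaf. We give a short proof of this theorem, based on a closed formula for the Iwahori invariants of the family in terms of the Hall--Littlewood symmetrizer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the categorical local Langlands correspondence for the principal block of $G=\GL_n(F)$, where $F$ is a non-archimedean local field whose residue field has $q$ elements. Hellmann \cite{Hellmann} proposed to realize this correspondence by tensoring with the family of representations of Emerton and Helm \cite{EH,Helm1}. His main theorem, \cite[Theorem 1.3]{Hellmann}, says that this functor has the expected value on the Whittaker module and that, over the locus of regular L-parameters, it commutes with parabolic induction. Our aim is a simpler proof.

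We first fix notation. Let $C$ be a field of characteristic zero with a chosen square root of $q$. Let $\psi$ be a $C$-valued generic character of the unipotent radical $U$ of a Borel subgroup of $G$. Levi subgroups $L\subset G$ will be block diagonal, and parabolic subgroups $P\subset L$ will contain the group $B_L$ of upper triangular matrices in $L$. We write $B=B_G$, and $T$ for the diagonal torus. Let $I\subset G$ be the Iwahori subgroup defined by $B$, let $\Hcal_L$ be the Iwahori--Hecke algebra of $L$ over $C$, and let $\Zf_L$ be its center. With $W=S_n$ we put
\[
A=\Hcal_T=C[x_1^{\pm1},\dots,x_n^{\pm1}],\qquad \Zf=\Zf_G=A^W,\qquad \Gamma=(\cind_U^G\psi)^I.
\]
The \emph{Whittaker module} $\Gamma$ is also the module of $I$-invariants of the component $(\cind_U^G\psi)_{[T,1]}$ in the principal block.

For $P\subset L$ as above, possibly $P=L$, let $\check P\subset \GL_{n,C}$ be the subgroup of the same shape and set
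\[
X_P=\{(\phi,N)\in \check P\times\Lie\check P\mid {\rm Ad}(\phi)(N)=q^{-1}N\}.
\]
Evaluation at the eigenvalues of $\phi$ makes $X_L$ a scheme over $\Zf_L$. A \emph{stable flag} for a point of $X_L$ is a complete flag in each block of $L$ that is preserved by $\phi$ and $N$. The geometric points with only finitely many stable flags are called \emph{regular}. They form an open subscheme $X_L^\reg$, by semi-continuity of the fiber dimension of a proper map. Let $X_P^\reg$ be its pre-image in $X_P$ and put $\Xf_P=[X_P^\reg/\check P]$. If $M$ is the Levi quotient of $P$, there are morphisms
\[
\Xf_M\xleftarrow{\ \alpha\ }\Xf_P\xrightarrow{\ \beta\ }\Xf_L.
\]
The two induction functors to be compared are
\[
\iota_P=\Hcal_L\otimes_{\Hcal_M}-\qquad\text{and}\qquad E_P=R\beta_\ast\circ L\alpha^\ast.
\]
The first corresponds to normalized induction from the parabolic opposite to $P$.

The $I$-invariants of the Emerton--Helm family form a coherent sheaf $\Mcal_G$ on $[X_G/\check G]$ with an action of $\Hcal_G$. We recall its definition in section \ref{secformula}. For a Levi subgroup $M$ let $\Mcal_M$ be the external tensor product of these sheaves over the blocks of $M$. Hellmann's functor is
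\[
R_M:{\bf D}^+(\Hcal_M\text{-mod})\longrightarrow{\bf D}^+_{\rm QCoh}([X_M/\check M]),\qquad \pi\longmapsto {}^t\pi\otimes^L_{\Hcal_M}\Mcal_M.
\]
Here ${}^t\pi$ is $\pi$ viewed as a right module through the anti-involution fixing the Bernstein generators (see Remark \ref{reminvolution}). We write $R_M^\reg$ for $R_M$ followed by restriction to $\Xf_M$. The following is \cite[Theorem 1.3]{Hellmann}, including the refinements in \cite[Theorem 4.25]{Hellmann}.

\begin{theo}[Hellmann]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] The functors $R_M^\reg$ are $\Zf_M$-linear, and $R_T^\reg=R_T$ is given by the identification $\check T=\Spec \Hcal_T$.
\item[(ii)] For every parabolic subgroup $P\subset L$ with Levi quotient $M$ there is a natural $\Zf_L$-linear isomorphism
\[\xi_P:R_L^\reg\circ\iota_P\longrightarrow E_P\circ R_M^\reg.\]
\item[(iii)] Let $P_1\subset P_2\subset L$ be parabolic subgroups with Levi quotients $M_1$ and $M_2$, and let $P_{12}$ be the image of $P_1$ in $M_2$. Under the identification $\iota_{P_1}=\iota_{P_2}\iota_{P_{12}}$ the isomorphism $\xi_{P_1}$ equals the composition
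\[
R_L^\reg\iota_{P_2}\iota_{P_{12}}\xrightarrow{\xi_{P_2}}E_{P_2}R^\reg_{M_2}\iota_{P_{12}}\xrightarrow{\xi_{P_{12}}}E_{P_2}E_{P_{12}}R^\reg_{M_1}\longrightarrow E_{P_1}R^\reg_{M_1},
\]
in which the last arrow is base change.
\item[(iv)] On the whole stack $[X_G/\check G]$ one has $R_G(\Gamma)\cong\Ocal_{[X_G/\check G]}$.
\end{enumerate}
\end{theo}

Our proof starts from a formula for $\Mcal_G$ in which no representation of $G$ appears. Put
\begin{equation}\label{defeps}
c=\prod_{i<j}\frac{x_i-qx_j}{x_i-x_j},\qquad \eps(f)=\frac{\sum_{w\in W}w(cf)}{\sum_{w\in W}w(c)}\quad\text{for }f\in A.
\end{equation}
This is the symmetrizer that defines the Hall--Littlewood polynomials \cite[III.1]{Macdonald}. It is a $\Zf$-linear map $A\to\Zf$, and we keep the name $\eps$ for its base changes.

\begin{theo}\label{formula}
As a $\check G$-equivariant sheaf on all of $X_G$,
\[
\Mcal_G\cong(\Ocal_{X_G}\otimes_\Zf A)/\Jcal,\qquad \Jcal=\{f\mid \eps(af)=0\text{ for all }a\in A\}.
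\]
The algebra $\Hcal_G$ acts through the action $(\ref{action})$ on $A$.
\end{theo}

Part (iv) of Theorem \ref{main} now comes from $\eps(1)=1$. Parts (ii) and (iii) come from one observation: at a generic point of $X_G$, an ordering $t$ of the eigenvalues of $\phi$ defines a stable flag exactly when $c(t)\neq0$. It shows that over the regular locus $\Jcal$ is the ideal of the scheme of stable flags. Every isomorphism we need is then induced by the identity of $A$, so that Hecke linearity and transitivity can be read off on generators.

The plan of identifying $\Mcal_G$ with the functions on the scheme of stable flags and then applying base change is Hellmann's. So are the geometric statements in section \ref{secflags}, of which we give shortened proofs. The simplification lies in the remaining steps. The argument in \cite{Hellmann} uses Helm's structure theory of $\cind_U^G\psi$, a computation of Jacquet modules by the geometric lemma, results of Pyvovarov on the $K$-types of Schneider and Zink, the reducedness of the flag schemes, and a separate density argument for Hecke linearity. We need none of these. Apart from the definition of the family, we use only the basic structure of $\Hcal_G$ recalled in section \ref{secbernstein} and standard commutative and homological algebra. The principle behind Theorem \ref{formula}, that the family is controlled by its Whittaker functional, comes from the theory of co-Whittaker modules \cite{EH,Helm1,HelmMoss}.

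A fully faithful functor compatible with parabolic induction on the whole stack has been constructed by Ben-Zvi--Chen--Helm--Nadler \cite{BZCHN} and by Zhu \cite{Zhu}. They use the coherent Springer sheaf in place of $\Mcal_G$, and their proofs rest on Bezrukavnikov's equivalence and on categorical traces. Zhu \cite{Zhu} and Propp \cite{Propp} show that this complex is a sheaf. For its comparison with the Emerton--Helm family \cite{BZCHN} refers to \cite{Hellmann}. We do not reprove these deeper results, nor the complements on $\GL_2$ and on regular semi-simple parameters in \cite[Theorems 1.4--1.6]{Hellmann}.

\section{L-parameters and stable flags}

We call a coherent sheaf on an equi-dimensional $C$-scheme of finite type \emph{maximal Cohen--Macaulay} if at each closed point of its support some system of parameters of the local ring is a regular sequence on the stalk. Then every system of parameters has this property, and the associated points of the sheaf are generic points of the scheme \cite[Theorem 2.1.2]{BH}.

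Let $(\phi,N)$ be a geometric point of $X_G$. Being conjugate to $q^{-1}N$, the matrix $N$ is nilpotent. Its kernel is $\phi$-stable and hence contains an eigenline of $\phi$. By induction, every partial flag preserved by $\phi$ and $N$ can be refined to a stable flag. The refinements correspond to the stable flags of the graded pieces, so the graded pieces of a regular point are regular. In particular $\alpha$ does map $\Xf_P$ to $\Xf_M$, and $X_L^\reg$ is the product of the regular loci of the blocks of $L$.

\subsection{Generic points}
The following proposition is known. The count of dimensions is that of \cite[Proposition 4.2]{Helm2}, see also \cite[Theorem 3.2]{HH}.

\begin{prop}\label{generic}
{\rm (i)} The scheme $X_G$ is a reduced local complete intersection of pure dimension $n^2$.\\
{\rm (ii)} At a geometric generic point of $X_G$ the eigenvalues of $\phi$ are distinct, and $N$ maps the $\lambda$-eigenline onto the $q^{-1}\lambda$-eigenline whenever $\lambda$ and $q^{-1}\lambda$ are both eigenvalues.
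\end{prop}
\begin{proof}
We may assume that $C$ is algebraically closed. Let $N_0$ be a nilpotent matrix in Jordan form. On each Jordan block, with basis $e_i=N_0^ie_0$, put $\phi_0e_i=q^{-i}\lambda e_i$, where the scalars $\lambda$ of different blocks are distinct modulo $q^{\mathbb Z}$. Then $x=(\phi_0,N_0)$ lies in $X_G$. The fiber of $X_G$ over $N_0$ is a coset of the centralizer of $N_0$, which is irreducible since it is open in a vector space. So the pre-image in $X_G$ of the orbit of $N_0$ is irreducible of dimension $n^2$. These finitely many strata cover $X_G$, which is cut out by $n^2$ equations in a smooth scheme of dimension $2n^2$. Hence $X_G$ is a local complete intersection of pure dimension $n^2$, and each generic point specializes to one of the points $x$.

The differential of the equation $N\phi-q\phi N=0$ at $x$ is
\[(a,b)\longmapsto (N_0a-qaN_0)+(b\phi_0-q\phi_0b).\]
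The second summand produces all matrix units except those occurring in $N_0$. For diagonal $a$ the first summand has the entries $a_i-qa_{i+1}$ at these remaining positions, and they can be prescribed freely. Thus $X_G$ is smooth at $x$. It is therefore generically reduced and, being Cohen--Macaulay, reduced.

The property in (ii) holds at $x$. It is an open condition, because it says that the characteristic polynomial $\chi$ of $\phi$ is separable and that $\ker N\cap\ker\chi(q^{-1}\phi)=0$.
\end{proof}

Taking products, $X_L$ is a reduced local complete intersection of pure dimension $\dim\check L$.

\subsection{The regular locus}\label{secflags}
The next three lemmas are versions of \cite[Lemmas 2.5, 2.9 and 4.18]{Hellmann}. Let $P\subset L$ be a parabolic subgroup with Levi quotient $M$. The scheme
\[Y_P=\check L\times^{\check P}X_P^\reg\subset X_L^\reg\times\check L/\check P\]
classifies points of $X_L^\reg$ together with a partial flag of type $P$ preserved by $\phi$ and $N$. The morphism $\beta$ is the quotient of $Y_P\to X_L^\reg$ by $\check L$.

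\begin{lem}\label{finite}
The morphism $\beta$ is finite, $X_P^\reg$ is a local complete intersection of pure dimension $\dim\check P$, and $\beta_\ast\Ocal$ is a maximal Cohen--Macaulay sheaf on $X_L^\reg$.
\end{lem}
\begin{proof}
The map $Y_P\to X_L^\reg$ is proper. Its fibers are finite, since each partial flag in a fiber is refined by one of finitely many stable flags. So the map is finite, and $\dim X_P^\reg\leq\dim\check P$. As $X_P$ is cut out by $\dim\check P$ equations in a smooth scheme of twice that dimension, the equations form a regular sequence along $X_P^\reg$. Hence $Y_P$ is Cohen--Macaulay of pure dimension $\dim\check L$. A system of parameters at a closed point of $X_L^\reg$ is therefore a system of parameters, and so a regular sequence, at each point of $Y_P$ above it.
\end{proof}

In \cite{Hellmann} the functor $E_P$ is defined using the derived zero locus of the equations of $X_P$. The proof shows that over the regular locus this is the classical scheme $X_P^\reg$.

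\begin{lem}\label{acyclic}
The morphism $\alpha$ has finite Tor-dimension, and $L\alpha^\ast\Fcal=\alpha^\ast\Fcal$ for every $\check M$-equivariant maximal Cohen--Macaulay sheaf $\Fcal$ on $X_M^\reg$.
\end{lem}
\begin{proof}
We may check this for the map of smooth covers $X_P^\reg\to X_M^\reg$. Put $s=\dim\check P-\dim\check M$. The pre-image of $X_M^\reg$ in $\check P\times\Lie\check P$ is $S\cong X_M^\reg\times\mathbb A^{2s}$, and $X_P^\reg$ is open in the zero locus in $S$ of the remaining $s$ equations. It has codimension $s$ by Lemma \ref{finite}. At its closed points these equations are thus part of a system of parameters of $S$. Both $\Ocal_S$ and the pullback $\Fcal_S$ are maximal Cohen--Macaulay. Hence the Koszul complex of the equations resolves $\Ocal_{X_P^\reg}$ and remains a resolution after tensoring with $\Fcal_S$.
\end{proof}

Write $b_L$ for the morphism $\beta$ attached to $B_L\subset L$. Sending $x_i$ to the eigenvalue $t_i$ of $\phi$ on the $i$-th graded piece of the universal flag defines an equivariant homomorphism
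\begin{equation}\label{rho}
\rho_L:\Ocal_{X_L^\reg}\otimes_{\Zf_L}A\longrightarrow b_{L,\ast}\Ocal_{Y_{B_L}}.
\end{equation}

\begin{lem}\label{surjective}
The homomorphism $\rho_G$ is surjective.
\end{lem}
\begin{proof}
We must show that the finite morphism $Y_B\to X_G^\reg\times\check T$ is a closed immersion. By Nakayama's lemma it suffices that its fiber over a point $(\phi,N,t)$ with values in an algebraically closed field $k$ is empty or $\Spec k$. Put
\[V=\ker N\cap\ker(\phi-t_1)\subset k^n.\]
Every line in $V$ begins a stable flag, so $\dim V\leq1$ by regularity. Let $\Fcal_\bullet$ be a point of the fiber with values in a $k$-algebra $R\neq0$. On $\Fcal_1$ the equation $N\phi=q\phi N$ reads $(1-q)t_1N=0$. Hence $\Fcal_1\subset V\otimes_kR$, and so $\Fcal_1=V\otimes_kR$. The quotient $k^n/V$ is again regular. By induction the fiber has at most one $R$-point for every $R$, as required.
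\end{proof}

\section{The Iwahori--Hecke algebra and the Whittaker module}

\subsection{The Bernstein presentation}\label{secbernstein}
We recall the standard facts we need, see \cite{HKP,Lusztig}. Let $\varpi$ be a uniformizer of $F$, and let $s_1,\dots,s_{n-1}\in W$ be the simple reflections. The algebra $\Hcal_G$ has a basis of invertible elements $T_w$ indexed by $\widetilde W=\mathbb Z^n\rtimes W$. They act on $I$-fixed vectors by $T_wv=\sum_{g\in IwI/I}gv$. The $T_w$ with $w\in W$ span the finite Hecke algebra $\Hcal_0$. It is generated by the $T_i=T_{s_i}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. It contains a unique non-zero idempotent $e$ with $T_ie=eT_i=-e$ for all $i$.

We embed $A$ into $\Hcal_G$ by sending $x_1\cdots x_i$ to $q^{-i(n-i)/2}T_w$, where $w$ is the matrix ${\rm diag}(\varpi,\dots,\varpi,1,\dots,1)$ with $i$ entries $\varpi$. Multiplication gives bijections $A\otimes\Hcal_0\cong\Hcal_G\cong\Hcal_0\otimes A$, and the remaining defining relations of $\Hcal_G$ are
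\begin{equation}\label{bernstein}
T_if-s_i(f)T_i=(q-1)\,x_i\,\frac{f-s_i(f)}{x_i-x_{i+1}}\qquad(f\in A).
\end{equation}
For a Levi subgroup $M$ with Weyl group $W_M$, the algebra $\Hcal_M$ is the subalgebra generated by $A$ and the $T_i$ with $s_i\in W_M$. It is the tensor product of the algebras of the blocks, and its center is $A^{W_M}$. This is the embedding used in \cite{Hellmann}, for which restriction of modules corresponds to the normalized Jacquet functor. Finally, $\Hcal_M$ has finite global dimension \cite{OS}. This is needed only to know that $R_M$ preserves bounded below complexes.

Reading (\ref{bernstein}) backwards gives the same relation for $s_i(f)$. So there is an anti-involution $h\mapsto{}^th$ of $\Hcal_G$ that fixes $A$ pointwise and fixes each $T_i$. It fixes $e$ and preserves each $\Hcal_M$. Hence
\begin{equation}\label{transpose}
{}^t(\Hcal_Ge)\cong e\Hcal_G\qquad\text{and}\qquad{}^t(\Hcal_L\otimes_{\Hcal_M}\pi)\cong{}^t\pi\otimes_{\Hcal_M}\Hcal_L,
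\end{equation}
the second isomorphism being $h\otimes v\mapsto v\otimes{}^th$.

\begin{rem}\label{reminvolution}
In \cite[4.3]{Hellmann} the involution is introduced by means of $g\mapsto g^{-1}$. Taken literally this inverts $x_1$ when $n=1$, and then $R_T$ is not $\Zf_T$-linear. The arguments there use that the involution respects every subalgebra $\Hcal_M$ and fixes its center and its sign idempotent. These properties force it to fix $A$ and the $T_i$. Our convention is thus the one that the theorem requires.
\end{rem}

\subsection{The antispherical module}
As $\Hcal_0e=Ce$, the map $f\mapsto fe$ is a bijection $A\to\Hcal_Ge$. We write $h\ast f$ for the resulting action of $\Hcal_G$ on $A$. By (\ref{bernstein}) it is given by Demazure--Lusztig operators:
\begin{equation}\label{action}
a\ast f=af\quad(a\in A),\qquad (T_i+1)\ast f=\frac{qx_i-x_{i+1}}{x_i-x_{i+1}}\,\bigl(f-s_i(f)\bigr).
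\end{equation}
The tensor product of these modules over the blocks of a Levi subgroup $M$ is again $A$, with $\Hcal_M$ acting by the same formulas. So the notation $h\ast f$ does not depend on the Levi subgroup in whose Hecke algebra we view $h$.

The next lemma is a well-known form of Macdonald's formula, compare \cite[\S5]{HKP}.

\begin{lem}\label{symmetrizer}
The sum $\sum_ww(c)$ is a non-zero constant, and $e\ast f=\eps(f)\in\Zf$ for all $f\in A$.
\end{lem}
\begin{proof}
Put $\sigma(f)=\sum_ww(cf)$. Then $\sigma(1)$ is an alternating polynomial of degree $\binom n2$ divided by the Vandermonde determinant, hence a constant. It is not zero, because at the point $(1,q,\dots,q^{n-1})$ exactly one summand is non-zero.

As $(T_i+1)e=0$, formula (\ref{action}) shows that $e\ast f\in\Zf$. The function $c\cdot\frac{qx_i-x_{i+1}}{x_i-x_{i+1}}$ is $s_i$-invariant, so (\ref{action}) also gives $\sigma((T_i+1)\ast f)=0$. Thus $\sigma$ transforms under $\Hcal_0$ by the character $T_i\mapsto-1$, which sends $e$ to $1$. Since $\sigma$ is $\Zf$-linear, we obtain $\sigma(f)=\sigma(e\ast f)=(e\ast f)\,\sigma(1)$.
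\end{proof}

\subsection{The Whittaker module}
The following result is due to Chan and Savin \cite{CS}. We include the standard double coset argument, which works for all $F$ and $C$; compare \cite{AB,Luo}.

\begin{prop}\label{whittaker}
There is an isomorphism of $\Hcal_G$-modules $\Gamma\cong\Hcal_Ge$.
\end{prop}
\begin{proof}
All pairs $(U,\psi)$ are conjugate under $G$. So we may assume that $U$ is lower triangular and that, on the root group $u_i:F\to U$ in position $(i+1,i)$, the character $\psi$ is trivial on $\varpi\Ocal_F$ but not on $\Ocal_F$. We have $G=\coprod_{w\in\widetilde W}UwI$. An element of $\Gamma$ is a function supported on finitely many of these double cosets, and it is determined on $UwI$ by its value at $w$. As $\psi$ is trivial on $U\cap I$, there is $f_0\in\Gamma$ with support $UI$ and $f_0(1)=1$.

Suppose that $w$ is not of minimal length in $Ww$. Then $\ell(s_iw)<\ell(w)$ for some $i$, which means that $w^{-1}u_i(\Ocal_F)w\subset I$. Since $\psi$ is non-trivial on $u_i(\Ocal_F)$, every element of $\Gamma$ vanishes at $w$.

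Suppose that $w$ is of minimal length in $Ww$. Then $w^{-1}(I\cap B)w\subset I$, and $I=(I\cap U)(I\cap B)$ gives $UIwI=UwI$. So $T_{w^{-1}}f_0$ is supported on $UwI$. It is non-zero because $T_{w^{-1}}$ is invertible. We conclude that the $T_vf_0$, with $v$ of minimal length in $vW$, form a basis of $\Gamma$.

The function $T_if_0$ is supported in $U\GL_n(\Ocal_F)=\bigcup_{w\in W}UwI$ and hence is a multiple of $f_0$. The set $Is_iI/I$ is represented by $s_i$ and the $u_i(a)$, where $a$ runs through the non-zero residue classes modulo $\varpi$. Therefore $(T_if_0)(1)=\sum_{a\neq0}\psi(u_i(a))=-1$, and $T_if_0=-f_0$. So $he\mapsto hf_0$ is a well defined map $\Hcal_Ge\to\Gamma$. It takes the basis $(T_ve)_v$ to the basis $(T_vf_0)_v$.
\end{proof}

From now on we identify $\Gamma=\Hcal_Ge=A$.

\section{The Emerton--Helm family}

\subsection{A formula for the family}\label{secformula}
We recall the definition from \cite{Helm1} and \cite[4.2]{Hellmann}. For a generic point $\eta$ of $X_G$ let ${\rm LL}(\eta)$ be the representation of $G$ over $k(\eta)$ attached to $\eta$ by the local Langlands correspondence, normalized so that $\Zf$ acts through $\Zf\to k(\eta)$. It is induced from Steinberg representations whose segments are pairwise unlinked, by Proposition \ref{generic}. Such a representation is irreducible and generic \cite[Theorem 9.7]{Zelevinsky}, and hence a quotient of $(\cind_U^G\psi)_{[T,1]}\otimes_\Zf k(\eta)$. The Emerton--Helm family is defined as the image of the resulting map
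\[(\cind_U^G\psi)_{[T,1]}\otimes_\Zf\Ocal(X_G)\longrightarrow\prod\nolimits_\eta{\rm LL}(\eta).\]
Taking $I$-invariants is exact and preserves irreducibility in the principal block. So $\Mcal_G$ is the sheaf attached to the image of
\begin{equation}\label{defM}
\Ocal(X_G)\otimes_\Zf A\longrightarrow\prod\nolimits_\eta{\rm LL}(\eta)^I,
\end{equation}
with the equivariant structure induced from $\Ocal(X_G)$, and each ${\rm LL}(\eta)^I$ is a simple quotient of $k(\eta)\otimes_\Zf A$. We will use nothing else about ${\rm LL}(\eta)$.

\begin{proof}[Proof of Theorem \ref{formula}]
Let $p:k(\eta)\otimes_\Zf A\to{\rm LL}(\eta)^I$ be the quotient map. As $1$ generates the source, $p(1)\neq0$. By Lemma \ref{symmetrizer},
\[ea\,p(f)=\eps(af)\,p(1)\qquad\text{for all }a\in A.\]
So $p(f)=0$ implies that all $\eps(af)$ vanish. Conversely, assume that they vanish. Since $e\Hcal_G=eA$, the idempotent $e$ then kills the submodule generated by $p(f)$. This submodule does not contain $p(1)=e\,p(1)$, so it is zero by simplicity.

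Thus $f$ lies in the kernel of (\ref{defM}) if and only if all the functions $\eps(af)$ vanish at all generic points. As $X_G$ is reduced, the kernel is $\Jcal$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (iv)}]
The module $\Gamma=\Hcal_Ge$ is projective, so (\ref{transpose}) gives $R_G(\Gamma)=e\Mcal_G$. By Lemma \ref{symmetrizer} this is the image of $\Ocal_{X_G}\otimes1$ in $\Mcal_G$. The subsheaf $\Ocal_{X_G}\otimes1$ meets $\Jcal$ trivially, because $\eps(g\otimes 1)=g$.
\end{proof}

\begin{expl}
Let $n=2$. In the $\Zf$-basis $1,\ qx_1-x_2$ of $A$ the form $\eps(af)$ has the matrix ${\rm diag}(1,r)$, where $r=(x_1-qx_2)(qx_1-x_2)$. The annihilator of $r$ in $\Ocal_{X_G}$ is the ideal of the component $\{N=0\}$. So $\Mcal_G\cong\Ocal_{X_G}\oplus\Ocal_{\{N=0\}}$, in agreement with \cite[Proposition 4.27]{Hellmann}.
\end{expl}

\subsection{Comparison with stable flags}
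Taking tensor products over the blocks, Theorem \ref{formula} presents $\Mcal_L$ as a quotient of $\Ocal_{X_L}\otimes_{\Zf_L}A$ for every Levi subgroup $L$. From now on we restrict $\Mcal_L$ to the regular locus without changing the notation.

\begin{prop}\label{flags}
The map $\rho_L$ of $(\ref{rho})$ induces an isomorphism $\Mcal_L\cong b_{L,\ast}\Ocal$ on $\Xf_L$. In particular $\Mcal_L$ is maximal Cohen--Macaulay on $X_L^\reg$.
\end{prop}
\begin{proof}
Both sides are external tensor products over the blocks, so we may assume $L=G$. By Lemma \ref{surjective} we have to prove $\ker\rho_G=\Jcal$. The quotients by these two ideals embed into the products of their generic fibers, by Lemma \ref{finite} and by (\ref{defM}) respectively. It is therefore enough to compare the ideals after the flat base change to an algebraic closure $k$ of $k(\eta)$, for each generic point $\eta$. As $A$ is finite over $\Zf$, the description of $\Jcal$ by $\eps$ is preserved by this base change.

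The eigenvalues of $\phi$ in $k$ are distinct. Hence $k\otimes_\Zf A$ is the ring of $k$-valued functions on the set of their orderings $t=(t_1,\dots,t_n)$. Up to a non-zero constant,
\[\eps(af)=\sum\nolimits_tc(t)a(t)f(t).\]
So $\Jcal\otimes k$ consists of the functions that vanish at all $t$ with $c(t)\neq0$. On the other hand, $(\ker\rho_G)\otimes k$ consists of the functions that vanish at all $t$ for which the flag built from the eigenlines, taken in the order $t$, is $N$-stable. By Proposition \ref{generic} (ii), that flag is $N$-stable if and only if there is no pair $i<j$ with $t_j=q^{-1}t_i$. This is the condition $c(t)\neq0$.
\end{proof}

\subsection{Parabolic induction}
For $a\in A$ let $[a]$ be the image of $1\otimes a$ in $\Mcal_L$. It is invariant under $\check L$, so it is a global section on $\Xf_L$. We use the same symbol for the sections it induces in pullbacks and direct images. The sections $[a]$ generate $\Mcal_L$ as an $\Ocal$-module, and
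\begin{equation}\label{generators}
h[a]=[h\ast a]\qquad(h\in\Hcal_L).
\end{equation}

\begin{prop}\label{induction}
Let $P\subset L$ be a parabolic subgroup with Levi quotient $M$. There is a unique $\Ocal_{\Xf_L}$-linear map
\[u_P:\Mcal_L\longrightarrow\beta_\ast\alpha^\ast\Mcal_M\]
with $u_P[a]=[a]$ for all $a\in A$. It is an $\Hcal_M$-linear isomorphism.
\end{prop}
\begin{proof}
To refine a partial flag of type $P$ to a stable flag is to choose stable flags in its graded pieces. So the square
\[
\xymatrix{
\Xf_{B_L}\ar[r]^{b'}\ar[d]&\Xf_P\ar[d]^{\alpha}\\
\Xf_{B_M}\ar[r]^{b_M}&\Xf_M
}
\]
is cartesian. Moreover $\beta b'=b_L$, and the left vertical map preserves the functions $t_i$. Proposition \ref{flags} and base change for the affine morphism $b_M$ give an isomorphism
\[\Mcal_L\cong\beta_\ast b'_\ast\Ocal\cong\beta_\ast\alpha^\ast b_{M,\ast}\Ocal\cong\beta_\ast\alpha^\ast\Mcal_M\]
that sends $[a]$ to $[a]$. It is unique because the $[a]$ generate. For the same reason it commutes with $h\in\Hcal_M$, which acts $\Ocal_{\Xf_L}$-linearly and by (\ref{generators}) on both sides.
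\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (i)--(iii)}]
(i) The actions of $\Zf_M$ on $\Ocal_{X_M}\otimes_{\Zf_M}A$ through $\Hcal_M$ and through $\Ocal_{X_M}$ agree. So they agree on $\Mcal_M$, and $R_M$ is $\Zf_M$-linear. For the torus we have $X_T=X_T^\reg=\check T$ and $\Mcal_T=\Ocal_{\check T}$.

(ii) Call a complex of right $\Hcal_M$-modules \emph{semi-free} if it is the union of subcomplexes $0=Q_0\subset Q_1\subset\cdots$ whose successive quotients are direct sums of shifts of $\Hcal_M$. The derived category is equivalent to the homotopy category of semi-free complexes \cite[3.1]{Keller}. If such a complex $Q$ represents ${}^t\pi$, then $R_M^\reg(\pi)$ is represented by $K=Q\otimes_{\Hcal_M}\Mcal_M$.

The complex $K$ has an exhaustive, termwise split filtration whose quotients are direct sums of shifts of $\Mcal_M$. By Lemma \ref{acyclic} and Proposition \ref{flags}, the canonical map $L\alpha^\ast K\to\alpha^\ast K$ is therefore an isomorphism. As $\beta$ is affine, $\beta_\ast$ is exact and commutes with direct sums. Hence
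\begin{equation}\label{underived}
E_PR_M^\reg(\pi)=\beta_\ast\alpha^\ast K=Q\otimes_{\Hcal_M}\beta_\ast\alpha^\ast\Mcal_M.
\end{equation}
By (\ref{transpose}) the semi-free complex $Q\otimes_{\Hcal_M}\Hcal_L$ represents ${}^t(\iota_P\pi)$, so that
\[R_L^\reg(\iota_P\pi)=Q\otimes_{\Hcal_M}\Mcal_L.\]
We define $\xi_P={\rm id}_Q\otimes u_P$. This is an isomorphism and is natural in $Q$. It is $\Zf_L$-linear because $u_P$ is a map of $\Hcal_M\otimes_{\Zf_L}\Ocal_{\Xf_L}$-modules.

(iii) Give $\alpha$ and $\beta$ the subscripts of the parabolic subgroups they belong to. As in Proposition \ref{induction} we have $\Xf_{P_1}=\Xf_{P_2}\times_{\Xf_{M_2}}\Xf_{P_{12}}$. This fiber product is Tor-independent by Lemmas \ref{finite} and \ref{acyclic}, so it agrees with the derived one. Let $Q$ be a semi-free complex over $\Hcal_{M_1}$. Apply (\ref{underived}) to $Q$ for $P_1$ and $P_{12}$, and to $Q\otimes_{\Hcal_{M_1}}\Hcal_{M_2}$ for $P_2$. It shows that all the derived functors in (iii), and hence the base change map, may be computed by their underived versions. The composition in (iii) is thus the tensor product of $Q$ with
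\[
\Mcal_L\xrightarrow{u_{P_2}}\beta_{2,\ast}\alpha_2^\ast\Mcal_{M_2}\xrightarrow{u_{P_{12}}}\beta_{2,\ast}\alpha_2^\ast\beta_{12,\ast}\alpha_{12}^\ast\Mcal_{M_1}\longrightarrow\beta_{1,\ast}\alpha_1^\ast\Mcal_{M_1}.
\]
Each of the three maps sends $[a]$ to $[a]$. By the uniqueness in Proposition \ref{induction} their composition is $u_{P_1}$.
\end{proof}

\end{document}
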